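\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleinner}[theorem]{Example}
\newenvironment{example}{\begin{exampleinner}}{\hfill$\diamondsuit$\end{exampleinner}}

\begin{document}

\begin{abstract}
In this paper we count combinatorial types of tropical linear spaces, or equivalently, cones of the Dressian. For all $2\le m\le n/2$ we determine, up to an absolute constant factor, the logarithm of the number of types of $m$-dimensional tropical linear spaces in $\R^n$. It has order $\frac1n\binom nm\min\{\log n,\,1+(\log n)^2/m\}$, as does the logarithm of the number of sparse paving matroids. This closes a gap of order $(\log n)^2$ between bounds of Pendavingh. The proof uses the three-term tropical Pl\"ucker relations to recover almost all coordinates of a tropical Pl\"ucker vector from a few of them. We deduce that there are $2^{\Theta(2^n/n^{3/2})}$ types of tropical linear spaces in $\R^n$, and $2^{\Theta(2^n/n)}$ types of gross substitutes valuations on $n$ goods.
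\end{abstract}

\title{\textsf{Counting tropical linear spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A tropical linear space is a polyhedral complex determined by a tropical Pl\"ucker vector, also known as a valuated matroid \cite{dw,speyer}. Its combinatorial type is the regular subdivision that this vector induces on a matroid polytope. For vectors with finite coordinates, the types are the regular matroid subdivisions of the hypersimplex $\Delta_{m,n}$, and they index the cones of the Dressian \cite{hjjs}. We denote their number by $R(m,n)$. When $m=2$ they are phylogenetic trees \cite{ss}. In higher rank they have been listed only in a few small cases, and it is natural to ask how fast $R(m,n)$ grows. By duality we may assume that $m\le n/2$. Throughout the paper $N:=\binom nm$, and $\log$ is the natural logarithm.

The same question for ordinary matroids has a long history. Knuth \cite{knuth} obtained a lower bound from sparse paving matroids, which is $2^{N/n}$ if one uses the codes of Graham and Sloane \cite{gs}. Bansal, Pendavingh, and van der Pol \cite{bpp} proved that this exponent has the right order of magnitude in the middle rank; see also \cite{pp}. In fixed rank the exponent is larger by a factor of order $\log n$, and much finer estimates are available \cite{hpp,kss}.

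For tropical linear spaces, the best general bounds we know of are due to Pendavingh \cite{pendavingh}:
\begin{equation}\label{eqpendavingh}
 \frac Nn\ \le\ \log_2R(m,n)\ \le\ O\Big(\frac{N\log^2n}{n}\Big).
\end{equation}
The lower bound again comes from sparse paving matroids. He conjectured that these dominate the count, so that the lower bound is the one closer to the truth. For fixed $m$ the correct order is $n^{m-1}\log n$, as one sees by recording one tree for each contraction of rank two. That argument loses a factor of order $m^2$, so it does not settle the question when the rank grows.

In this paper we determine the order of magnitude of $\log R(m,n)$ in all ranks. Let $P(m,n)$ be the number of sparse paving matroids of rank $m$ on $[n]:=\{1,\dots,n\}$. Let $\overline R(m,n)$ be the number of types when infinite coordinates are allowed, that is, the total number of regular matroid subdivisions of the polytopes of all matroids of rank $m$ on $[n]$.

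\begin{theorem}\label{main}
For $2\le m\le n/2$, each of $\log P(m,n)$, $\log R(m,n)$, and $\log\overline R(m,n)$ lies between two absolute positive constants times
\[
 \lambda\cdot\frac Nn,\qquad\text{where }\ \lambda:=\min\Big\{\log n,\ 1+\frac{\log^2n}{m}\Big\}.
\]
Moreover, if $m/\log^2n\to\infty$ then $\log_2R(m,n)\le(3+o(1))\,N/(n-m+1)$.
\end{theorem}

Thus both logarithmic factors in \eqref{eqpendavingh} can be removed once $m\ge\log^2n$, and there is an absolute constant $C$ such that $\overline R(m,n)\le P(m,n)^C$. This confirms Pendavingh's prediction about the count up to a constant factor in the exponent. We do not claim that this factor tends to $1$.

Rinc\'on studied local tropical linear spaces \cite{rincon}. He showed that a tropical linear space is covered by pieces indexed by its bases, and that on the piece indexed by $B$ all coordinates are explicit piecewise linear functions of the coordinates in $B$. In Section \ref{seclocal} we consider the tropical lines given by small minors. We obtain a rule, matching his formula for these lines, saying that a Pl\"ucker coordinate either takes one exceptional value or determines an adjacent coordinate. In that section we also prove the upper bound needed for small ranks.

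In Section \ref{seccontainers} we combine this rule with the container algorithm of Kleitman and Winston \cite{kw}, which was brought to matroid enumeration in \cite{bpp}. We show that all but $O(N/n)$ coordinates are given by short linear expressions in a small set of parameters. The idea of confining tropical Pl\"ucker vectors to few subspaces of small dimension by means of rank two contractions comes from \cite{pendavingh}.

The remaining coordinates are real numbers, and counting their sign patterns in the usual way would cost a factor $\log n$ in the exponent. In Section \ref{sectypes} we use the local rule a second time to show that three bits per coordinate are enough. In Section \ref{secpaving} we prove the matching lower bound and give an application to gross substitutes valuations.

\section{Octahedra and local tropical linear spaces}\label{seclocal}

In this section we recall the necessary background, derive the local rule, and prove a first upper bound.

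Let $V:=\binom{[n]}m$. We abbreviate $S\cup\{a,b\}$ to $Sab$ and $T\setminus\{a\}$ to $T-a$. We regard $V$ as the vertex set of the \textbf{Johnson graph}, in which two sets are adjacent if they share $m-1$ elements. Distances are taken in this graph, and subsets of $V$ carry the induced graph. A subset is \textbf{stable} if it contains no edge.

A vector $p\in(\R\cup\{\infty\})^V$, not identically $\infty$, is a \textbf{tropical Pl\"ucker vector} if whenever $|S|=m-1$ and $|T|=m+1$, the minimum of $p_{S\cup i}+p_{T-i}$ over $i\in T\setminus S$ is infinite or attained at least twice. Its support $\{B: p_B\neq\infty\}$ is the set of bases of a matroid. For $v\in\R^n$, the \textbf{$v$-weight} of a basis $B$ is $-p_B+\sum_{i\in B}v_i$. The bases of maximal $v$-weight are the vertices of a cell of the subdivision induced by $p$, and all cells arise in this way. We call this subdivision the \textbf{type} of $p$. Until Section \ref{secpaving}, all tropical Pl\"ucker vectors have finite coordinates.

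A set $S$ of size $m-2$ and four distinct elements $a,b,c,d\notin S$ define an \textbf{octahedron} $(S;a,b,c,d)$. Its six vertices form three \textbf{diagonals}, with \textbf{diagonal sums}
\[
 p_{Sab}+p_{Scd},\qquad p_{Sac}+p_{Sbd},\qquad p_{Sad}+p_{Sbc}.
\]
The \textbf{type of $p$ at} an octahedron is the set of its diagonals of minimal sum. We will use the following known facts.

\begin{enumerate}
\item[(F1)] A vector in $\R^V$ is a tropical Pl\"ucker vector if and only if every octahedron has at least two diagonals of minimal sum \cite{dw,speyer}.
\item[(F2)] Two tropical Pl\"ucker vectors with the same support have the same type if and only if, in every octahedron, the same pairs of diagonal sums are equal \cite{ops}; see also \cite[Section 2]{pendavingh}. For finite vectors, this says that they have the same type at every octahedron.
\item[(F3)] A finite tropical Pl\"ucker vector of rank two on $k\ge4$ elements is the vector of leaf-to-leaf path weights in a trivalent tree with real weights on its $2k-3$ edges \cite{ss}. There are at most $(2k)^k$ such trees. After contracting the internal edges of weight zero, the types at the octahedra correspond to the subtrees spanned by four leaves. Since a rooted tree is determined by its rooted triples \cite{semple}, on any five elements the four octahedra involving a given element determine the type at the fifth.
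\end{enumerate}

We will apply (F3) to the vectors $(p_{Sab})_{a,b\notin S}$ with $|S|=m-2$ and $(p_{T-a-b})_{a,b\in T}$ with $|T|=m+2$. Both are tropical Pl\"ucker vectors of rank two, by (F1).

The \textbf{tropical linear space} $L(p)$ consists of all $v\in\R^n$ such that $\min_{i\in T}(p_{T-i}+v_i)$ is attained at least twice for every $T$ of size $m+1$. The \textbf{local tropical linear space} $L(p)_B$ consists of those $v\in L(p)$ for which $B$ has maximal $v$-weight.

\begin{theorem}[{\cite[Theorem 2.6]{rincon}}]\label{chart}
The projection $L(p)_B\to\R^B$ is a homeomorphism. Its inverse is given by
\[
 v_i=\min_{j\in B}\,(v_j+p_{B\cup i-j})-p_B\qquad\text{for }i\notin B.
\]
\end{theorem}

The rule below matches this for tropical lines in the plane, and we will apply it to many of them at once, one for each of many neighbors of a vertex.

\begin{definition}
Let $B=Sab$ and $B'=Sac$ be adjacent vertices of the octahedron $O=(S;a,b,c,d)$. Their \textbf{thresholds} in $O$ are the linear forms
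\[
 t_O(B,B'):=p_{Sad}+p_{Sbc}-p_{Scd},\qquad t_O(B',B):=p_{Sad}+p_{Sbc}-p_{Sbd}.
\]
They involve only the four vertices of $O$ other than $B$ and $B'$.
\end{definition}

\begin{lemma}\label{rule}
Let $p$ be a tropical Pl\"ucker vector. If $p_B\ne t_O(B,B')$ then
\[
 p_{B'}=t_O(B',B)+\min\{0,\ p_B-t_O(B,B')\},
\]
and the sign of $p_B-t_O(B,B')$ determines the type at $O$. If $p_B=t_O(B,B')$ then $p_{B'}\ge t_O(B',B)$, and the type at $O$ is determined by whether equality holds.
\end{lemma}

\begin{proof}
For $i,j\in\{b,c,d\}$ put $q_{ij}:=p_{Sij}$ and $v_i:=p_{Sai}$. The diagonal sums of $O$ are $q_{cd}+v_b$, $q_{bd}+v_c$, and $q_{bc}+v_d$, so $v\in L(q)$. If $p_B\neq t_O(B,B')$ then the first and third sums differ, and the second equals the smaller of them. This determines the type at $O$. It also shows that $bd$ has maximal $v$-weight, so $v\in L(q)_{bd}$. Theorem \ref{chart} gives $v_c=\min\{v_b+q_{cd},\,v_d+q_{bc}\}-q_{bd}$, which is the stated formula. If $p_B=t_O(B,B')$ then the first and third sums agree, and the second is at least their common value.
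\end{proof}

\begin{example}\label{expaving}
The non-bases of sparse paving matroids of rank $m$ are precisely the stable sets $K\subseteq V$; see \cite{bpp}. The members of such a $K$ in any octahedron lie on a single diagonal, so the indicator vector of $K$ is a tropical Pl\"ucker vector. If $n-m\ge3$ then its type determines $K$. Indeed, if $B=Sab$ is in $K$ then no diagonal through $B$ is minimal. If it is not, take distinct $c,d,g\notin B$. One of the adjacent sets $Scd$ and $Scg$ is not in $K$, and it forms a minimal diagonal with $B$. Hence $P(m,n)\le R(m,n)$.
\end{example}

The \textbf{sign vector} of a list of real numbers records which of them are negative, zero, and positive. The next estimate is standard.

\begin{lemma}\label{signs}
Let $M\ge k\ge1$. A list of at most $M$ affine functions on a real vector space of dimension at most $k$ takes at most $(2eM/k)^k$ sign vectors.
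\end{lemma}

\begin{proof}
The maximal number $f(M,k)$ satisfies $f(M,k)\le f(M-1,k)+2f(M-1,k-1)$, since a region that is split by the last function is split in three and meets its zero set. Hence $f(M,k)\le\sum_{i\le k}2^i\binom Mi\le(2eM/k)^k$.
\end{proof}

Our first upper bound uses Shearer's inequality \cite{shearer}, as was done for matroids in \cite{entropy}. It states that if $W$ is a finite set of words indexed by $V$, and every index lies in exactly $k$ of the sets $V_1,V_2,\ldots\subseteq V$, then $|W|^k$ is at most the product of the sizes of the projections of $W$ to the $V_i$. In order to apply it we replace each type by a word over a small alphabet.

\begin{proposition}\label{onelog}
For all $2\le m\le n/2$ we have $\log R(m,n)=O(N\log n/n)$.
\end{proposition}

\begin{proof}
We may assume $n\ge7$. Let $\ell:=n^6$, and assign to $p$ the word $w(p):=(\lfloor p_B\rfloor \bmod\ell)_{B\in V}$. Let $W$ be the set of words arising from tropical Pl\"ucker vectors.

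Fix $S$ of size $m-2$. By (F3), the coordinates $p_{Sab}$ are path weights in one of at most $(2n)^n$ trees. Reducing the edge weights modulo $\ell$ to the interval $[0,\ell)$ does not change the corresponding letters. The path weights then lie in $[0,2n\ell)$, so the letters are determined by the signs of at most $2n^3\ell$ affine functions of fewer than $2n$ variables. By Lemma \ref{signs}, the projection of $W$ to the sets containing $S$ has size $n^{O(n)}$. Shearer's inequality gives
\[
 \log|W|\le\frac{\binom n{m-2}}{\binom m2}\,O(n\log n)=\frac{N}{\binom{n-m+2}2}\,O(n\log n)=O\Big(\frac{N\log n}{n}\Big).
\]

Now consider the linear forms $f$ that are differences of two diagonal sums of an octahedron. There are at most $Nn^4$ of them, and the type of $p$ is determined by which of them vanish. Call $f$ \emph{small} for $p$ if $f(w(p))\in\{-1,0,1\}$ modulo $\ell$. Rounding changes $f$ by less than $2$. So $f$ is small if $f(p)=0$, and if $f$ is small then $f(p)$ is within distance $3$ of $\ell\Z$.

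If $f(p)\ne0$, the proportion of $\tau\in(0,\kappa]$ for which $\tau f(p)$ is within distance $3$ of $\ell\Z$ tends to $6/\ell$ as $\kappa\to\infty$. Scaling preserves the type, so every type has a representative $p$ for which at most $7Nn^4/\ell\le N/n$ forms are small without vanishing. The type is determined by $w(p)$ and this set of forms, for which there are at most $(en^5)^{N/n}$ choices.
\end{proof}

\section{Containers for tropical Pl\"ucker vectors}\label{seccontainers}

In this section we divide the tropical Pl\"ucker vectors into few classes, in each of which only a small set of coordinates is left undetermined. Here and in Section \ref{sectypes} we assume that $n$ is sufficiently large and that $100\log n\le m\le n/2$. We put
\[
 y:=n^{-1/4}+\frac{50\log n}{m}\le1\qquad\text{and}\qquad\delta:=\frac m{\log n}.
\]
All ties are broken using a fixed ordering of $V$.

We first choose a few rank two contractions that supply thresholds for almost every edge.

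\begin{lemma}\label{witness}
There are a family $\F$ of at most $12yN/n^2$ sets of size $m-2$ and a set $Y'\subseteq V$ of size at most $N/n^4$ with the following property. If $Y\subseteq V$ consists of the sets containing a member of $\F$, then every edge with both ends outside $Y\cup Y'$ lies in an octahedron whose other four vertices are in $Y$.
\end{lemma}

\begin{proof}
Include each $(m-2)$-set in $\F$ independently with probability $y/m^2$. Then $\E|\F|\le4yN/n^2$. Fix an edge with ends $Ib$ and $Ic$, where $|I|=m-1$.

There are $\binom{m-1}3\ge m^3/7$ sets $Qbc$ with $Q\subseteq I$ and $|Q|=m-4$. With probability at least $1-e^{-ym/7}\ge1-n^{-7}$ one of them is in $\F$. In that case $(I-a)bc\in Y$ for some $a\in I$.

Next fix $a\in I$ and put $S:=I-a$. For $x\in\{a,b,c\}$ and $d\notin Ibc$, consider the event that $Qxd\in\F$ for some $Q\subseteq S$ of size $m-4$. It implies $Sxd\in Y$. As $\binom{m-2}2\ge m^2/3$, its probability is at least $1-e^{-y/3}\ge y/4$. These events involve disjoint families of sets, so they are independent. The probability that no $d$ satisfies $Sad,Sbd,Scd\in Y$ is thus at most
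\[
 (1-y^3/64)^{n-m-1}\le\exp(-n^{1/4}/192)\le n^{-8}.
\]

Summing over $a$, we see that the edge lies in an octahedron $(S;a,b,c,d)$ of the required kind with probability at least $1-2n^{-7}$. Let $Y'$ be the set of ends of the edges for which this fails. Then $\E|Y'|\le N/n^5$, and by Markov's inequality both size bounds hold with positive probability.
\end{proof}

Fix $\F$, $Y$, and $Y'$, and fix one such octahedron for every edge outside $Y\cup Y'$. In this section $t(B,B')$ denotes the threshold in that octahedron.

Given a tropical Pl\"ucker vector $p$, we run the following version of the Kleitman--Winston algorithm. Start with $A:=V\setminus(Y\cup Y')$ and $X:=\emptyset$. As long as the maximum degree $r$ of $A$ exceeds $\delta$, take the first vertex $B$ of degree $r$ in $A$. Let $\mu$ be the \textbf{median}, meaning the $\lceil r/2\rceil$th smallest, of the thresholds $t(B,B')$ over the neighbors $B'\in A$ of $B$.
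\begin{itemize}
\item If $p_B=\mu$, remove $B$ from $A$.
\item If $p_B\ne\mu$, move $B$ from $A$ to $X$, and also remove from $A$ all neighbors $B'$ with $t(B,B')\neq p_B$.
\end{itemize}
In the second case at least $r/2$ neighbors are removed, because the thresholds equal to $p_B$ lie strictly on one side of the median.

\begin{lemma}\label{sizes}
When the algorithm stops, we have $|A|\le(1+1/\log n)N/(n-m+1)$ and $|X|=O(yN/n)$.
\end{lemma}

\begin{proof}
For a nonempty $A\subseteq V$, let $a_I$ be the number of its members containing the $(m-1)$-set $I$. The $a_I$ have sum $m|A|$ and average $\alpha:=(n-m+1)|A|/N$. The sum of the degrees in $A$ is $\sum_Ia_I(a_I-1)\ge m|A|(\alpha-1)$, by convexity. So the maximum degree satisfies $r\ge m(\alpha-1)$. At the end $r\le\delta$, which gives the bound on $|A|$.

While $\alpha\ge2$, a step that enlarges $X$ removes at least $r/2\ge m\alpha/4$ vertices, which is a fraction $m(n-m+1)/(4N)$ of $A$. Initially $\alpha\le n$, so there are $O(N\log n/(mn))$ such steps. Once $\alpha<2$, fewer than $4N/n$ vertices remain, and each step that enlarges $X$ removes at least $\delta/2$ of them. This allows $O(N\log n/(mn))$ further steps.
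\end{proof}

\begin{definition}
Let $A\subseteq V$. A \textbf{short form} for $A$ is a sum of at most $20$ terms $\pm p_C$, repetitions allowed, in which the vertices $C$ lie outside $A$ and within distance $3$ of a common vertex.
\end{definition}

\begin{proposition}\label{classes}
The tropical Pl\"ucker vectors in $\R^V$ can be partitioned into $\exp(O(yN\log n/n))$ classes, such that for each class $\C$ there is a set $A\subseteq V$ satisfying:
\begin{enumerate}
\item[(a)] $|A|\le(1+1/\log n)N/(n-m+1)$, and $A$ has maximum degree at most $\delta$;
\item[(b)] every edge of $A$ lies in an octahedron with no further vertex in $A$;
\item[(c)] every short form for $A$ has constant sign on $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $p$, let $X$ be the output of the algorithm and put $Z:=Y\cup Y'\cup X$. Let $\sigma$ be the sign vector at $p$ of all sums of at most $60$ terms $\pm p_C$ whose vertices $C$ lie in $Z$ and within distance $5$ of a common vertex. The classes are the fibers of the map $p\mapsto(X,\sigma)$.

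The pair $(X,\sigma)$ determines the entire run of the algorithm, by induction on the steps. Indeed, $\sigma$ determines the order of the thresholds at the current vertex $B$. The second case occurs exactly when $B\in X$, and then $\sigma$ also contains the signs of the forms $p_B-t(B,B')$. In particular the final set $A$ depends only on the class. It satisfies (a) and (b) by Lemmas \ref{sizes} and \ref{witness}.

We claim that for $C\notin A$, the coordinate $p_C$ agrees on the whole class with a fixed signed sum of at most three coordinates, indexed by vertices of $Z$ within distance $2$ of $C$. This is clear if $C\in Z$. If $C$ was removed in the first case of the algorithm, then $p_C$ equals a fixed threshold. Otherwise $C$ was removed as a neighbor of some $B\in X$. By Lemma \ref{rule}, $p_C$ then equals $t(C,B)$ or $p_B+t(C,B)-t(B,C)$, according to a sign recorded in $\sigma$. The last expression has three terms after cancellation. This proves the claim. Substituting these expressions turns a short form into one of the forms recorded in $\sigma$, so (c) holds.

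It remains to count the classes. By Lemmas \ref{witness} and \ref{sizes} there is an integer $k=\Theta(yN/n)$ such that $2n|\F|+|Y'|+|X|\le k$ for every $p$. Note that $k\le N\le kn^{O(1)}$. There are at most $(eN/k)^k=n^{O(k)}$ choices for $X$, and at most $(2n)^{n|\F|}=n^{O(k)}$ ways to choose a trivalent tree for every $S\in\F$. Given these choices, (F3) confines the restriction of $p$ to $Z$ to a fixed linear space of dimension at most $k$. A ball of radius $5$ has at most $n^{10}$ vertices, so $\sigma$ involves at most $Nn^{O(1)}$ forms. By Lemma \ref{signs} there are $n^{O(k)}$ possibilities for $\sigma$, as desired.
\end{proof}

\section{Types within a class}\label{sectypes}

In this section we show that a class contains at most $8^{|A|}$ types, and we deduce our main upper bound. Fix a class $\C$ and a set $A$ as in Proposition \ref{classes}. We call an octahedron \textbf{simple} if it meets $A$ in no vertex, in one vertex, or in two adjacent vertices.

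\begin{lemma}\label{simple}
The type of a tropical Pl\"ucker vector is determined by its types at the simple octahedra.
\end{lemma}

\begin{proof}
The vertices containing a given $(m-1)$-set form a clique, and so do the vertices contained in a given $(m+1)$-set. A clique has at most $\delta+1$ vertices in $A$, and we have $4(\delta+1)<m-2\le n-m-2$.

Consider any octahedron $(S;a,b,c,d)$. There is an element $g\notin Sabcd$ such that $Sxg\notin A$ for all $x\in\{a,b,c,d\}$. By (F3), it suffices to determine the types at the four octahedra obtained by replacing one of $a,b,c,d$ by $g$. By symmetry we only treat $(S;a,b,c,g)$.

Put $T:=Sabcg$, and choose $h\in S$ such that $T-h-x\notin A$ for all $x\in\{a,b,c,g\}$. We apply (F3) to the vector $(p_{T-x-x'})$ on the five elements $a,b,c,g,h$. The type at $(S;a,b,c,g)$ is then determined by the types at the four octahedra involving $h$. A vertex $T-x-x'$ of one of these lies outside $A$ if $h\in\{x,x'\}$, by the choice of $h$. It also lies outside $A$ if $x,x'\in\{a,b,c\}$, by the choice of $g$. At most two vertices remain, and both are contained in $T-g$. So these four octahedra are simple, and the result follows from (F2).
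\end{proof}

An edge of $A$ may lie in many simple octahedra, but one of them is enough.

\begin{lemma}\label{oneperedge}
Every edge $BB'$ of $A$ lies in a simple octahedron $O$ such that, for $p\in\C$, the type at $O$ determines the types at all simple octahedra containing $B$ and $B'$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of simple octahedra containing $B$ and $B'$, which is nonempty by (b). For $p\in\C$ and $O\in\mathcal O$, let $\Lambda_O$ be the tropical line of all $(x,x')\in\R^2$ for which
\[
 \min\{x-t_O(B,B'),\ x'-t_O(B',B),\ 0\}
\]
is attained at least twice. Its four cells are an apex and three open rays, with directions $(1,0)$, $(0,1)$, and $(-1,-1)$. The \emph{profile} of a point of $\Lambda:=\bigcap_{O\in\mathcal O}\Lambda_O$ records, for each $O$, which of the four cells contains it. The point $(p_B,p_{B'})$ lies in $\Lambda$, and its profile is the list of types of $p$ at the octahedra of $\mathcal O$.

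The set of profiles of points of $\Lambda$ does not depend on $p\in\C$. Indeed, a given profile occurs if and only if a certain system of equations and strict inequalities is solvable. Each of these compares $x$ or $x'$ with a threshold, or $x-x'$ with a difference of two thresholds. Fourier--Motzkin elimination of $x'$ and $x$ leaves sign conditions on signed sums of at most six thresholds, and these are short forms.

We may therefore fix $p$, and look for an $O$ such that the profile of a point of $\Lambda$ is determined by its cell in $\Lambda_O$. If $\Lambda$ is a single point, or if all the lines coincide, any $O$ will do. Two distinct tropical lines meet in a point or a ray, so in the remaining case $\Lambda$ has at least two points and lies in a ray with one of the three directions, say $u$. If a tropical line contains two distinct points that differ by a multiple of $u$, then both lie on its closed ray of direction $u$. Hence these rays are nested as $O$ varies, and $\Lambda$ is the smallest of them. Choose $O$ giving this smallest ray. All points of $\Lambda$ other than the apex of $\Lambda_O$ lie in the relative interior of every one of the rays, so they have the same profile.
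\end{proof}

\begin{proposition}\label{threebits}
The vectors in $\C$ have at most $8^{|A|}$ different types.
\end{proposition}

\begin{proof}
For each edge $BB'$ of $A$ fix an octahedron as in Lemma \ref{oneperedge}. From now on $t(B,B')$ and $t(B',B)$ denote the thresholds in that octahedron, and $\varepsilon(B,B')$ is the sign of $p_B-t(B,B')$. We identify the type of an unknown $p\in\C$ by two rounds of questions. Recall that the signs of all short forms are known in advance.

\emph{First round.} Start with $U:=A$. As long as $U$ has an edge, take the first vertex $B$ of maximum degree $r$ in $U$. Ask whether $p_B$ equals the median of the thresholds $t(B,B')$ over its neighbors $B'\in U$. The order of these thresholds is known. So if the answer is yes, we know $\varepsilon(B,B')$ for all these neighbors, and we remove $B$ from $U$.

If the answer is no, ask for the position of $p_B$ relative to the forms
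\begin{equation}\label{eqtransport}
 t(B,B')-t(B',B)+t(B',B''),
\end{equation}
where $B'\in U$ is a neighbor of $B$ and $B''\in U$ is a neighbor of $B'$. There are at most $r^2$ such forms. The difference of any two is a short form, so their order is known and the question has at most $2r^2+1$ answers. Taking $B''=B$, we learn all the signs $\varepsilon(B,B')$. At least $\lceil r/2\rceil$ of them are nonzero.

For each $B'$ with $\varepsilon(B,B')\ne0$ we also learn $\varepsilon(B',B'')$ for all its neighbors $B''\in U$. Indeed, by Lemma \ref{rule}, the difference $p_{B'}-t(B',B'')$ equals the short form $t(B',B)-t(B',B'')$ if $\varepsilon(B,B')$ is positive. It equals $p_B$ minus the form \eqref{eqtransport} if $\varepsilon(B,B')$ is negative. We remove $B$ and all these $B'$ from $U$.

We claim that once $U$ has size $k$, the rest of the round has at most $4^k$ sequences of answers. This follows by induction on $k$, since for every $r\ge1$ we have $2r^2+1\le3\cdot4^{\lceil r/2\rceil}$ and therefore
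\[
 4^{k-1}+(2r^2+1)\,4^{k-1-\lceil r/2\rceil}\le4^k.
\]
So the first round has at most $4^{|A|}$ outcomes. Whenever a vertex is removed, we know its signs on all edges that were in $U$ at the start of that step. At the end we thus know at least one of the two signs on every edge of $A$.

\emph{Second round.} If a known sign on an edge is nonzero, Lemma \ref{rule} gives the type at the octahedron chosen for that edge. If we know that $\varepsilon(B',B)=0$, then $p_B\ge t(B,B')$, and we only need to decide whether this inequality is tight.

The type at an octahedron disjoint from $A$ is known by (c). If an octahedron meets $A$ in a single vertex $B$, we can compare the two diagonal sums not involving $B$. If they differ, the type is known. If they agree, then $p_B$ is bounded below by a signed sum of three other coordinates of the octahedron, and again we only need to decide whether this bound is tight.

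Each $B\in A$ now has a known list of lower bounds for $p_B$, possibly empty. The difference of any two of them is a short form, so we know which are largest. Asking whether $p_B$ equals the largest one decides the tightness of all of them. The second round therefore has at most $2^{|A|}$ outcomes. After it we know the types at all simple octahedra by Lemma \ref{oneperedge}, and hence the type of $p$ by Lemma \ref{simple}.
\end{proof}

Combining Propositions \ref{classes} and \ref{threebits} and substituting the value of $y$, we obtain the following result.

\begin{theorem}\label{upper}
If $n$ is sufficiently large and $100\log n\le m\le n/2$, then
\[
 \log_2R(m,n)\le\left(3+O\Big(\frac1{\log n}+\frac{\log^2n}{m}\Big)\right)\frac N{n-m+1}.
\]
\end{theorem}

\section{Sparse paving matroids and total counts}\label{secpaving}

In this section we show that the upper bounds are attained by sparse paving matroids, up to a constant factor in the exponent. We then finish the proof of Theorem \ref{main} and derive two consequences.

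The lower bound requires work only for $m\le\log^2n$. For fixed $m$ it is known in a much sharper form \cite{hpp}, but we need constants that do not depend on $m$. We obtain them from a version of R\"odl's semi-random method \cite{rodl}. We use the following case of the tail bound in \cite{readk}. Suppose that $r$ indicator variables, each of mean $\beta$, are functions of independent random variables, each of which affects at most two of the indicators. Then their sum exceeds $\beta r+z$ with probability at most $e^{-z^2/r}$, for every $z>0$.

Call $H\subseteq V$ \textbf{$D$-bounded} if every $(m-1)$-set lies in at most $D$ members of $H$.

\begin{lemma}\label{nibble}
Let $n$ be sufficiently large and $2\le m\le\log^2n$. If $j\ge0$ and $D\ge4^jn^{1/4}$ are integers, then every $D$-bounded $H\subseteq V$ contains a stable set of size at least $je^{-2j/m}|H|/(4mD)$.
\end{lemma}

\begin{proof}
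We use induction on $j$, the case $j=0$ being trivial. Attach private dummy members to each $(m-1)$-set, so that it lies in exactly $D$ real or dummy members. Activate all members independently with probability $\theta:=1/(mD)$.

For $B\in H$ and an $(m-1)$-set $I\subset B$, let $E(B,I)$ be the event that none of the other $D-1$ members at $I$ is active. Its probability is $q:=(1-\theta)^{D-1}\ge1-1/m\ge4^{-1/m}$. For fixed $B$ these $m$ events are independent. Call $B$ \emph{free} if they all occur, so that $B$ has no active neighbor. The active free members of $H$ form a stable set $K$, and $\E|K|=\theta q^m|H|\ge|H|/(4mD)$.

Fix an $(m-1)$-set $I$. For each $B=Ib$ in $H$, take the indicator that $E(B,I')$ occurs for all $I'\neq I$. Each indicator has mean $q^{m-1}$, and their sum bounds the number of free members containing $I$. A real member $C$ affects the indicator of $Ib$ only if $|C\setminus I|=2$ and $b\in C$, and a dummy affects at most one indicator. Hence $I$ lies in more than
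\[
 D':=\lceil q^{m-1}D+D^{2/3}\rceil
\]
free members with probability at most $\exp(-D^{1/3})$.

Let $H'$ consist of the inactive free members of $H$ that contain no such overloaded $I$. Then $H'$ is $D'$-bounded, $D'\ge D/4$, and
\[
 \frac{\E|H'|}{D'}\ge\frac{(1-\theta)q^m-m\exp(-D^{1/3})}{D'}\,|H|
 \ge q\big(1-O(n^{-1/12})\big)\frac{|H|}D\ge e^{-2/m}\frac{|H|}D.
\]
The last step uses $q\ge4^{-1/m}$ and $m\le\log^2n$. No member of $H'$ is equal or adjacent to a member of $K$. Adding to $K$ the stable subset of $H'$ given by induction, we get a stable set of expected size at least
\[
 \big(1+(j-1)e^{-2j/m}\big)\frac{|H|}{4mD}\ge je^{-2j/m}\frac{|H|}{4mD}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
For all $2\le m\le n/2$ we have $\log P(m,n)=\Omega(\lambda N/n)$.
\end{proposition}

\begin{proof}
The sets $B\in V$ whose elements have a given sum modulo $n$ form a stable set \cite{gs}. One of these stable sets has size at least $N/n$, and its subsets give $\log_2P(m,n)\ge N/n$. This suffices if $m\ge\log^2n$ or if $n$ is bounded.

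Otherwise, let $H$ contain each vertex independently with probability $n^{-1/2}$. There are at most $\exp(\log^3n)$ sets of size $m-1$. By Chernoff's bound, with probability at least $1/2$ the set $H$ is $\lceil2\sqrt n\rceil$-bounded and has size at least $N/(2\sqrt n)$. In that case Lemma \ref{nibble}, with $j:=\min\{m,\lfloor\frac14\log_4n\rfloor\}$, gives a stable subset of $H$ of size $k:=\lceil jN/(200mn)\rceil$.

Any given set of size $k$ is contained in $H$ with probability $n^{-k/2}$. So $P(m,n)\ge n^{k/2}/2$, and
\[
 \log P(m,n)=\Omega\Big(\frac Nn\min\Big\{\log n,\frac{\log^2n}m\Big\}\Big)=\Omega\Big(\lambda\frac Nn\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All three counts exceed $1$, so we may assume that $n$ is large. We have $P\le R\le\overline R$ by Example \ref{expaving}, and Proposition \ref{lower} gives the lower bounds. Proposition \ref{onelog} and Theorem \ref{upper} give $\log R(m,n)=O(\lambda N/n)$, since $\lambda\ge\frac1{100}\log n$ when $m<100\log n$. Theorem \ref{upper} also gives the last assertion.

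It remains to bound $\overline R(m,n)$. Let $p$ be a tropical Pl\"ucker vector, now possibly with infinite coordinates. For $\kappa>0$ put
\[
 \tilde p_B:=\min_{B'\in V}\big(p_{B'}+\kappa\,|B\setminus B'|\big).
\]
This is the vector induced from $p$ through the complete bipartite graph on two copies of $[n]$, with weight $0$ on the edges $(i,i)$ and weight $\kappa$ on all others. Induction through a weighted bipartite graph preserves valuated matroids \cite[Section 5.2]{murota}, so $\tilde p$ is a finite tropical Pl\"ucker vector. For large $\kappa$ it agrees with $p$ on the support of $p$. By (F2), the type of $p$ is then determined by its underlying matroid and the type of $\tilde p$.

The same construction, applied to the vector that is $0$ on the bases of a matroid and $\infty$ elsewhere, shows that every matroid polytope is a cell of a regular matroid subdivision of $\Delta_{m,n}$. Such a subdivision has at most $(2eN^2)^n$ cells, by Lemma \ref{signs} applied to the differences of $v$-weights. Therefore
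\[
 \overline R(m,n)\le R(m,n)^2\,(2eN^2)^n.
\]
Finally, $n\log N=O(\lambda N/n)$. For $m\le3$ this holds because $\lambda=\log n$ and $N\ge\binom n2$. For $m\ge4$ it holds because $\log N\le n$ and $N\ge\binom n4$.
\end{proof}

\begin{corollary}
The number of types of tropical linear spaces in $\R^n$, over all dimensions and all underlying matroids, is $2^{\Theta(2^n/n^{3/2})}$.
\end{corollary}

\begin{proof}
By duality it is enough to consider $m\le n/2$. The ranks $m\le1$ contribute $2^n$ types. For $2\le m<\log^2n$ we have $N\le\exp(\log^3n)$, and for larger $m$ we have $\lambda\le2$. The result follows from Theorem \ref{main} and $\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$.
\end{proof}

Tropical Pl\"ucker vectors also appear in economics. A nondecreasing function $u:2^{[n]}\to\R$ with $u(\emptyset)=0$ is a \textbf{gross substitutes valuation} if and only if it satisfies the following two conditions, for all $S$ and all distinct elements outside $S$ \cite{rgp}. First, $u(Sab)+u(S)\le u(Sa)+u(Sb)$. Second, the maximum of
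\begin{equation}\label{eqgs}
 u(Sab)+u(Sc),\qquad u(Sac)+u(Sb),\qquad u(Sbc)+u(Sa)
\end{equation}
is attained at least twice. The \textbf{type} of $u$ records which of the inequalities are tight and which terms attain each maximum. The types divide the set of gross substitutes valuations into polyhedra. The polyhedral structure of this set was studied by Hajek \cite{hajek}, and the lower bound below is a variant of his construction of polyhedra of large dimension.

\begin{corollary}
The number of types of gross substitutes valuations on $n$ goods is $2^{\Theta(2^n/n)}$.
\end{corollary}

\begin{proof}
For $2\le m\le n$, define $p_B:=-u(B\cap[n])$ on the $m$-subsets $B$ of $[n+2]$. Condition (F1) for the octahedra in which two or one of $a,b,c,d$ lie outside $[n]$ consists of the two conditions above. For the remaining octahedra it is a known consequence of the second condition \cite[Section 3]{hajek}. So these are tropical Pl\"ucker vectors, and their types determine the type of $u$. By Theorem \ref{main} and duality, the number of types is at most $\prod_{m=2}^nR(m,n+2)=2^{O(2^n/n)}$.

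For the lower bound, consider the sets $T\subseteq[n]$ with $2\le|T|\le n-2$ whose elements have a given sum modulo $n+1$. For some residue they form a family $\mathcal K$ of size $\Omega(2^n/n)$. No two of its members differ by adding one element or by exchanging one element. For $K\subseteq\mathcal K$ put
\[
 u(T):=4n|T|-2|T|^2-\mathbf 1_K(T).
\]
This function is nondecreasing and satisfies the first condition. Members of $K$ occur in at most one of the three sums \eqref{eqgs}, so it also satisfies the second. Given $Sab\in\mathcal K$, choose $c\notin Sab$ with $Sc\notin\mathcal K$. Then $Sab\in K$ if and only if the first sum in \eqref{eqgs} is not maximal. So different families $K$ give different types.
\end{proof}

Our upper bounds rely on regularity, since they are based on linear relations among the heights of the vertices. We do not know whether Theorem \ref{main} remains true when non-regular matroid subdivisions are counted as well. The leading constant is also left open. In the middle rank our results place $\log_2R(m,n)$ between $N/n$ and $(6+o(1))N/n$.

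\end{document}
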